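\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of maximal Weinstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lazarev's theorem that finitely many almost
symplectomorphic Weinstein domains of dimension at least six are subdomains,
with smoothly trivial complements, of a single Weinstein domain. In place of
Legendrian handle-slides we use one computation in the standard handle: an
explicit graphical perturbation of the belt sphere has a zigzag in its front
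when it is viewed from below the handle. The theorem then follows from the
h-principle for flexible domains and the s-cobordism theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Maximal Weinstein domains}

In dimension at least six, smooth topology is far from determining a Weinstein
structure. Each almost symplectomorphism class of Weinstein domains contains a
unique flexible structure, together with infinitely many others
\cite{CE12, McLean}. One way to compare these structures is to ask when one is
a subdomain of another. Lazarev \cite[Theorem 1.2]{Laz_max} proved that every
finite set of them has an upper bound for this relation.

\begin{theorem}[Lazarev]\label{thm: main}
Let $n \ge 3$ and let $W_1, \dots, W_k$ be almost symplectomorphic Weinstein
domains of dimension $2n$. Then some Weinstein domain $W$ in the same almost
symplectomorphism class contains each $W_i$ as a Weinstein subdomain, with
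$W \setminus W_i$ a smoothly trivial Weinstein cobordism.
\end{theorem}

We prove this as Theorem \ref{thm: main2}, which includes the refinement
\cite[Theorem 3.2]{Laz_max} that the $W_i$ cover $W$. There is no assumption on
the fundamental group.

The proof in \cite{Laz_max} glues the $W_i$ along a common flexible subdomain.
Besides the h-principle for flexible domains, it needs two results. The first
is the decomposition theorem of \cite{Laz_simp}, which presents any domain as a
flexible domain plus two smoothly cancelling handles. Most of the work lies
there. Attaching spheres are made loose by a sequence of high-dimensional
Reidemeister moves and handle-slides, using the front calculus of Casals and
Murphy \cite{CM}, and the topology is then corrected using the Whitney trick
and Murphy's h-principle \cite{Murphy}. The second result is the stacking
theorem \cite[Theorem 2.1]{Laz_max}. It uses jet transversality for stratified
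isotropic sets, and then the two-handle presentation and Whitney disks again.

We keep Lazarev's plan of gluing along a flexible subdomain, but quote neither
of these results.

\subsection{Loose perturbations of belt spheres}

Our proof rests on the following property of a single handle.

\begin{proposition}\label{prop: belt}
Let $n \ge 3$, and let the contact manifold $Y_+^{2n-1}$ be obtained from $Y_-$
by attaching a Weinstein $n$-handle along a Legendrian sphere $K$. Then there
is a Legendrian sphere $U \subset Y_- \setminus K$ such that
\begin{enumerate}
\item in $Y_+$, the sphere $U$ is Legendrian isotopic to the belt sphere of the
handle;
\item in $Y_-$, it is loose;
\item in $Y_-$, it lies inside a smoothly embedded $(2n-1)$-ball.
\end{enumerate}
\end{proposition}

The loose chart in (2) and the ball in (3) may meet $K$. We take $U$ to be the
$1$-jet of a function on the belt sphere, so (1) is automatic. Flowing down
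through the handle is a Legendre transform. For the quartic $(t^2-1)(t^2-3)$
the transformed front is already a zigzag, with no isotopy needed, and this
gives (2). Property (3) only asks that a map between spheres have degree zero.
Once the proposition is known, connected sum with copies of $U$ makes all
attaching spheres of a domain loose at once. The final gluing needs only
general position for smooth Legendrian links. We never track intersection
points or Whitney disks, since smooth triviality is read off from homotopy
classes by the s-cobordism theorem.

Several ingredients come from earlier work. Lagrangian disks that are graphs of
homogeneous functions were introduced by Abouzaid and Seidel \cite{AS}. Lazarev
and Sylvan \cite{LS} constructed subdomains by removing such disks from
critical handles; see also \cite{LST}. Their construction appeals to
\cite{Laz_simp} to control the smooth topology. The closest work to Proposition
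\ref{prop: belt} is that of Datta, Lazarev, Mohanakumar and Wu \cite{DLMW}, who
obtain fronts for these subdomains from handle-slides and a family of `boat
moves'. Adjusting an Euler characteristic to produce a smooth isotopy is
borrowed from the stabilization construction of Eliashberg and Murphy; see
\cite[Section 2.4]{CE_flex}. What we add is the direct computation of the
zigzag and the resulting short route to Theorem \ref{thm: main}. We do not
recover the count of two handles in \cite{Laz_simp}, which the theorem does not
require.

Section \ref{sec: background} states the standard results that we use.
Proposition \ref{prop: belt} is proved in Section \ref{sec: belt} and Theorem
\ref{thm: main} in Section \ref{sec: gluing}.

\section{Background}\label{sec: background}

All domains have dimension $2n \ge 6$. We take them to be connected, since
Theorem \ref{thm: main} can be proved one component at a time.

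\subsection{Weinstein handles}

As in \cite{Laz_max}, domains are considered up to diffeomorphism and Weinstein
homotopy. We call $X_0$ a \emph{Weinstein subdomain} of $X_1$ if, after
homotopy, $X_1$ is obtained from $X_0$ by attaching Weinstein handles. The
cobordism $X_1 \setminus X_0$ consists of these handles and a collar of
$\partial X_0$. Two domains are \emph{almost symplectomorphic} if, under some
diffeomorphism, their symplectic forms are homotopic through non-degenerate
$2$-forms. We write $H_\Lambda$ for the $n$-handles attached along a link
$\Lambda$ of Legendrian spheres, and $\natural$ for boundary connected sum by a
Weinstein $1$-handle. We use three elementary facts about handles; see
\cite{Weinstein, CE12} for the general theory.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Handles with disjoint attaching spheres can be attached in
either order. An isotropic isotopy of the attaching spheres changes the result
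by a Weinstein homotopy. So does a Weinstein homotopy of the domain beneath the
handles, the attaching spheres being carried along by Gray's theorem. Every
domain is homotopic to $V \cup H_\Lambda$, where $V$ is \emph{subcritical},
i.e.\ has only handles of index less than $n$.

\item\label{H2} Let $P = T^*S^{n-1} \times D^2$, a subcritical domain with
\emph{core sphere} $S^{n-1} \times \{0\}$, and let
$K = S^{n-1} \times \{1\} \subset \partial P$. Then $P \cup H_K$ is the
standard ball $B \subset \mathbb{C}^n$, and the belt sphere of $H_K$ is the
standard Legendrian unknot $\partial B \cap \R^n$. This is the presentation of
$B$ given by the Lefschetz fibration $z_1^2 + \dots + z_n^2$, in which the
co-core is the thimble $B \cap \R^n$.

\item\label{H3} Given Legendrian spheres $\Lambda \subset \partial V$ and
$U \subset \partial V'$, a $1$-handle joining a point of $\Lambda$ to a point
of $U$ produces a Legendrian sphere
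$\Lambda \# U \subset \partial(V \natural V')$. Suppose that $V' = B$ and $U$
is Legendrian isotopic to the standard unknot. Then cancelling the $1$-handle
against $B$ identifies $(V \natural B, \Lambda \# U)$ with $(V, \Lambda)$, and
other Legendrians disjoint from $\Lambda$ are unaffected. We parametrize
$\Lambda \# U$ by this identification.
\end{enumerate}

\subsection{Loose Legendrians and flexible domains}

A Legendrian link is \emph{loose} if each component has a \emph{loose chart}
disjoint from the other components \cite{Murphy}. A loose chart is a compact
Darboux chart that meets the Legendrian in a certain model. We need only the
following criterion, in which a \emph{zigzag} is an embedded planar front with
exactly two cusps that runs from one side of a vertical strip to the other.

\begin{lemma}[{\cite{Murphy}, \cite[Section 2.2]{CM}}]\label{lem: zigzag}
Let $I$ be an open interval. Suppose that a Legendrian in
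$J^1(S^{n-2} \times I)$ has front $S^{n-2} \times \gamma$, where
$\gamma \subset I \times \R$ is a zigzag. Then it has a loose chart in
$J^1(S^{n-2} \times I)$.
\end{lemma}

No size condition appears, because the cotangent directions are unbounded.

A Weinstein domain is \emph{flexible} if it is built in stages so that the
$n$-handles of each stage are attached along a loose link. These domains
satisfy the h-principle of Cieliebak and Eliashberg.

\begin{theorem}[{\cite[Theorems 13.1 and 14.5]{CE12}}]\label{thm: flex}
Let $M^{2n}$, $n \ge 3$, be a compact manifold built from handles of index at
most $n$. Every homotopy class of non-degenerate $2$-forms on $M$ contains a
flexible Weinstein structure, and any two flexible structures in the same class
are Weinstein homotopic.
\end{theorem}

\subsection{Smoothly trivial cobordisms}

The s-cobordism theorem says that an h-cobordism of dimension at least six with
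zero Whitehead torsion is a product \cite{Kervaire}. We use it in the following
form.

\begin{lemma}\label{lem: trivial}
Let $X_0 \subset X_1$ be a Weinstein subdomain whose inclusion is a simple
homotopy equivalence. Then $C = X_1 \setminus X_0$ is smoothly trivial, and
$X_0$ is almost symplectomorphic to $X_1$.
\end{lemma}

\begin{proof}
Read from the top, Weinstein handles have index at least $n \ge 3$. So the
inclusions $\partial X_0 \subset X_0$, $\partial X_1 \subset X_1$ and
$\partial X_1 \subset C$ induce isomorphisms on $\pi_1$. Since
$X_0 \subset X_1$ does too, so does $\partial X_0 \subset C$. The pairs
$(C, \partial X_0)$ and $(X_1, X_0)$ therefore have the same based handle chain
complex over $\mathbb{Z}[\pi_1]$, and it is acyclic with zero torsion. By
duality the complex of $(C, \partial X_1)$ is also acyclic. Thus $C$ is an
s-cobordism, and so a product. Shrinking $X_1$ onto $X_0$ along this product
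and pulling back the symplectic form gives the almost symplectomorphism.
\end{proof}

\section{Perturbing belt spheres}\label{sec: belt}

In this section we prove Proposition \ref{prop: belt}.

\subsection{The model handle}

Weinstein's model for an $n$-handle is $\R^n_x \times \R^n_y$ with the form
\begin{equation}\label{eqn: lambda}
\lambda = 2y \cdot dx + x \cdot dy
= 2\, d(x \cdot y) - x \cdot dy
= d(x \cdot y) + y \cdot dx .
\end{equation}
The orbit of $(x,y)$ under the Liouville flow consists of the points
$(x/a, a^2 y)$, $a > 0$, so $\rho = |x|^2 |y|$ is constant on orbits. Put
$$
\Sigma_- = \{|x| = 1\}, \qquad \Sigma_+ = \{|y| = 1\}.
$$
The set $\{\rho = 0\}$ is the attaching sphere $K$ in $\Sigma_-$ and the belt
sphere in $\Sigma_+$. The flow gives a contactomorphism between the complements
of these spheres, and we use it to identify them. For small $\delta$, the
subsets $\{\rho < \delta\}$ of $\Sigma_\pm$ are neighborhoods of the two
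spheres in $Y_\pm$. The map $(x,y) \mapsto (\epsilon x, y)$ commutes with the
flow, multiplies $\lambda$ by $\epsilon$, and multiplies $\rho$ by
$\epsilon^2$. It therefore induces compatible contactomorphisms of $\Sigma_\pm$
that, for small $\epsilon$, move any given compact sets into
$\{\rho < \delta\}$. So it suffices to prove the proposition for
$Y_\pm = \Sigma_\pm$.

Let $G$ be a function on an open subset of the unit sphere
$S^{n-1} \subset \R^n_y$. Extend it to be homogeneous of degree $1/2$, let
$\nabla G$ be the gradient of the extension, and set
$$
\Lambda_G = \{ (\nabla G(y), y) : |y| = 1 \} \subset \Sigma_+ .
$$
Euler's identity gives
\begin{equation}\label{eqn: euler}
y \cdot \nabla G = G/2,
\end{equation}
so $\Lambda_G$ is Legendrian by \eqref{eqn: lambda}. If $\nabla G$ has no
zeros, we may also view $\Lambda_G$ in $\Sigma_-$. If $G$ is defined on all of
$S^{n-1}$, then $\Lambda_{sG}$, $0 \le s \le 1$, is a Legendrian isotopy in
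$\Sigma_+$ from the belt sphere to $\Lambda_G$. Hence $U = \Lambda_G$ satisfies
(1), and it remains to choose $G$ so that (2) and (3) hold.

\subsection{The zigzag}

Write $x = (x', x_n)$ and $y = (y', y_n)$. On the open upper hemisphere
$\{y_n > 0\}$, define
$$
G_0(y) = y_n^{1/2}\, g(|y'|/y_n), \qquad g(t) = (t^2 - 1)(t^2 - 3).
$$
At the point $y = (te, 1)$, where $e \in S^{n-2}$ and $t \in \R$, we have
\begin{equation}\label{eqn: gradient}
\nabla G_0 = \big( g'(t)\, e,\ \tfrac12 g(t) - t g'(t) \big).
\end{equation}
This is never zero, because the roots of $g$ are simple.

\begin{lemma}\label{lem: quartic}
The Legendrian $\Lambda_{G_0}$ has a loose chart in $\Sigma_-$.
\end{lemma}

\begin{proof}
Consider the open subset $\{x' \ne 0,\ x_n > 0\}$ of $\Sigma_-$. Move each of
its points along its orbit until $x = (e, w)$ with $|e| = 1$, and then put
$z = x \cdot y$. By the last expression in \eqref{eqn: lambda}, this identifies
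the subset with $J^1(S^{n-2} \times (0,\infty))$, with front projection
$(e, w, z)$.

The pairs $(t,e)$ and $(-t,-e)$ give the same $y$. So the points of
$\Lambda_{G_0}$ with $x' \neq 0$ correspond bijectively to the pairs with
$g'(t) = 4t(t^2-2) > 0$, that is, with
$t \in (-\sqrt2, 0) \cup (\sqrt2, \infty)$. Flowing with $a = g'(t)$, we find
from \eqref{eqn: gradient} that the front consists of the points
$(e, w(t), z(t))$ with $w(t) > 0$, where
\begin{align*}
w &= \frac{g}{2g'} - t = \frac{3 + 12t^2 - 7t^4}{2g'}, \\
z &= \frac{g g'}{2} = 2t(t^2-1)(t^2-2)(t^2-3).
\end{align*}
For $t > \sqrt2$ we have $w < 0$, so only $t \in (-\sqrt2, 0)$ contributes. On
this interval $w$ runs from $-\infty$ to $+\infty$. We check that the part of
the curve $(w,z)$ over $\{w > 0\}$ is a zigzag.

\emph{It has exactly two cusps.} Differentiating gives $z' = -(g')^2 w'$. The
polynomial $z$ has degree seven and seven distinct real roots, so $z'$ has
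exactly one zero, a simple one, between any two consecutive roots. Hence there
are two cusps, at some $t_1 \in (-\sqrt2, -1)$ and $t_2 \in (-1, 0)$. The
function $w$ decreases on $[t_1, t_2]$ and increases elsewhere. Since
$g(t_2) > 0$, we have $w(t_2) > -t_2 > 0$. So the part over $\{w > 0\}$ is a
single arc containing both cusps.

\emph{It is embedded.} We have $z < 0$ on $(-\sqrt2, -1)$ and $z > 0$ on
$(-1, 0)$, so two parameters giving the same point $(w,z)$ would lie in the
same one of these intervals. The tangent line to the graph of $g^2$ at $t$ is
$\tau \mapsto 4z(t)(\tau + w(t))$, so this graph would have the same tangent
line at both parameters. By Rolle's theorem, $(g^2)'' = 4z'$ would vanish twice
between them. But it vanishes only once in each interval.

Lemma \ref{lem: zigzag} now gives the loose chart.
\end{proof}

\subsection{Closing up the sphere}

\begin{proof}[Proof of Proposition \ref{prop: belt}]
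Fix a loose chart for $\Lambda_{G_0}$. It is compact, so $\rho \le r^2$ on it
for some $r > 0$. Since $\rho = |\nabla G|^2$ on $\Lambda_G$, points with
$|\nabla G| > r$ lie outside the chart.

Let $N$ be a compact domain with smooth boundary in the open lower hemisphere:
a disk if $n$ is odd, and a regular neighborhood of a figure eight if $n$ is
even. Choose a function $G_1$ on the closed lower hemisphere that equals $1$
near the equator, has $0$ as a regular value, and satisfies
$\{G_1 \le 0\} = N$. Then $\nabla G_1$ has no zeros. For a large constant $A$,
let $\kappa$ be a smooth non-decreasing function with $\kappa(s) = s$ for
$s \le A/2$ and $\kappa(s) = A$ for $s \ge A$. Define $G$ on $S^{n-1}$ by
$$
G = \kappa \circ G_0 \ \text{ on } \{y_n > 0\}, \qquad
G = A\, G_1 \ \text{ on } \{y_n \le 0\}.
$$
This is smooth, because $G_0$ tends to $+\infty$ at the equator. Where
$G_0 < A/2$, we have $G = G_0$. Where $G_0 \ge A/2$, both $|\nabla G_0|$ and
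$|\nabla G|$ are at least $A/4$ by \eqref{eqn: euler}. On the lower hemisphere,
$|\nabla G| \ge A \min |\nabla G_1|$. So $\nabla G$ has no zeros, and for large
$A$ the Legendrians $U = \Lambda_G$ and $\Lambda_{G_0}$ meet the loose chart in
the same set. This proves (2).

For (3), we compute the degree of
$\nabla G : S^{n-1} \to \R^n \setminus \{0\}$. By Morse's form of the
Poincar\'e--Hopf theorem \cite{Morse}, the degree of a nowhere zero vector
field along the unit sphere is $1$ minus the total index of its tangential part
over the region where the field points inward. By \eqref{eqn: euler}, this
region is $\{G < 0\}$. The tangential part is the gradient of $G|_{S^{n-1}}$,
which points out of the region along its boundary. Since $\{G \le 0\}$ is the
disjoint union of $\{G_0 \le 0\} \cong S^{n-2} \times [1, \sqrt3]$ and $N$,
$$
\deg \nabla G = 1 - \chi(\{G \le 0\}) = 1 - \chi(S^{n-2}) - \chi(N) = 0 .
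$$
By Hopf's theorem there is a smooth homotopy
$v_s : S^{n-1} \to \R^n \setminus \{0\}$ from $\nabla G$ to a constant unit
vector $c$. The graphs $\{(v_s(y), y)\}$ are embedded spheres in $\Sigma_+$
that miss the belt sphere, so they form a smooth isotopy in $\Sigma_-$. The
last of them bounds the disk $\{x = c,\ |y| \le 1\} \subset \Sigma_-$, and so
lies inside a ball. By isotopy extension, $U$ does too.
\end{proof}

\section{Gluing Weinstein domains}\label{sec: gluing}

\subsection{Flexible subdomains}

Let $M$ be a Weinstein domain, and join copies $P_1, \dots, P_m$ of $P$ to $M$,
each by one $1$-handle. We call a Weinstein domain of the form
$$
X = (M \natural P_1 \natural \cdots \natural P_m)
\cup H_{K_1} \cup \dots \cup H_{K_m}
$$
a \emph{simple extension} of $M$ if the $K_j$ are disjoint Legendrian spheres
and each $K_j$ is homotopic, in $M \natural P_1 \natural \cdots \natural P_m$,
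to the core sphere of $P_j$.

In this case the inclusion $M \subset X$ is a simple homotopy equivalence.
Indeed, the boundary connected sum collapses onto the wedge of $M$ with $m$
copies of $S^{n-1}$, and homotopies of attaching maps do not change the
relative simple homotopy type \cite[\S 5]{Cohen}. So relative to $M$, the
domain $X$ has the simple homotopy type of the wedge of $M$ with $m$ disks.

\begin{proposition}\label{prop: extension}
Every Weinstein domain $X^{2n}$, $n \ge 3$, is Weinstein homotopic to a simple
extension of a flexible domain.
\end{proposition}

\begin{proof}
Write $X = V \cup H_{\Lambda_1} \cup \dots \cup H_{\Lambda_m}$ with $V$
subcritical. Apply Proposition \ref{prop: belt} to the handle $H_K$ in
\ref{H2}. This gives a Legendrian sphere $U \subset \partial P \setminus K$
that is loose in $\partial P$, lies inside a smooth ball
$\beta \subset \partial P$, and is a standard unknot in
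$\partial(P \cup H_K) = \partial B$.

Take $m$ copies $(P_j, K_j, U_j, \beta_j)$ of this data. Join $P_j$ to $V$ by a
thin $1$-handle from a point of $\Lambda_j$ to a point of $U_j$ outside its
loose chart, and set
$$
F = (V \natural P_1 \natural \cdots \natural P_m)
\cup H_{\Lambda_1 \# U_1} \cup \dots \cup H_{\Lambda_m \# U_m} .
$$
The sphere $\Lambda_j \# U_j$ has a loose chart in $\partial P_j$, which the
other spheres $\Lambda_l \# U_l$ do not enter. So $F$ is flexible. The spheres
$K_j$ are disjoint from all the $\Lambda_l \# U_l$, so we can form
\begin{equation}\label{eqn: X}
F \cup H_{K_1} \cup \dots \cup H_{K_m}.
\end{equation}
If we attach the handles $H_{K_j}$ first, each $(P_j, U_j)$ becomes a standard
ball with a standard unknot. By \ref{H1} and \ref{H3}, the domain
\eqref{eqn: X} is therefore Weinstein homotopic to $X$.

It remains to split the $P_j$ off from $F$. The $1$-handle and the $n$-handle
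attached to $P_j$ in $F$ meet it only inside $\beta_j$. Pushing the interior of
$\beta_j$ slightly into $P_j$ thus gives a properly embedded $(2n-1)$-disk that
cuts off from $F$ a shrunken copy of $P_j$. Cutting along all $m$ disks gives a
smooth splitting
\begin{equation}\label{eqn: split}
F \cong M \natural P_1 \natural \cdots \natural P_m ,
\end{equation}
in which $M$ is diffeomorphic to $V$ with $m$ smooth $n$-handles attached. Each
$K_j$ is homotopic to the core sphere of the $j$-th summand, by its definition
in \ref{H2}.

By Theorem \ref{thm: flex}, $M$ has a flexible structure in the class of the
symplectic form restricted from $F$. With this structure on $M$ and the
standard one on each $P_j$, the right side of \eqref{eqn: split} is flexible.
The symplectic forms of the two sides are homotopic on each summand, and the
homotopy extends over the $1$-handles because $SO(2n)/U(n)$ is simply
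connected. By Theorem \ref{thm: flex} again, the two sides are Weinstein
homotopic. Carrying the $K_j$ along this homotopy does not change their
homotopy classes, and turns \eqref{eqn: X} into a simple extension of $M$.
\end{proof}

\subsection{The maximal domain}

We can now prove Theorem \ref{thm: main} in its stronger form.

\begin{theorem}\label{thm: main2}
Let $n \ge 3$ and let $W_1, \dots, W_k$ be almost symplectomorphic Weinstein
domains of dimension $2n$. Then there is a Weinstein domain $W$, almost
symplectomorphic to them, with Weinstein subdomains $W_1', \dots, W_k'$ such
that $W_i'$ is Weinstein homotopic to $W_i$, each cobordism $W \setminus W_i'$
is smoothly trivial, and $W = W_1' \cup \dots \cup W_k'$.
\end{theorem}

\begin{remark}
In the last claim, as in \cite{Laz_max}, the subdomains are unions of handles
and may touch $\partial W$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
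By Proposition \ref{prop: extension}, each $W_i$ is homotopic to a simple
extension of a flexible domain $M_i$. By Lemma \ref{lem: trivial}, $M_i$ is
almost symplectomorphic to $W_i$. So by Theorem \ref{thm: flex}, all the $M_i$
are Weinstein homotopic to one domain $M$. By \ref{H1}, $W_i$ is then homotopic
to a simple extension
$$
W_i' = (M \natural Q_i) \cup H_{L_i},
$$
where $Q_i$ stands for a collection of copies of $P$ and $L_i$ is a Legendrian
link.

The copies of $P$ are joined to $M$ at finitely many points of $\partial M$,
which we may take to be all distinct. After a small contact isotopy, $L_i$
misses the points at which $Q_j$ is joined, for every $j \ne i$. All the $L_i$
then lie in the boundary of $M \natural Q_1 \natural \cdots \natural Q_k$. We
make them disjoint one at a time, as follows. Identify a neighborhood of $L_i$
with a neighborhood of the zero-section in $(J^1 L_i, dz - p\, dq)$. A point of
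another link $L_j$ at which $p = 0$ is a critical point of $z|_{L_j}$. So by
Sard's theorem there are arbitrarily small $\epsilon$ for which the push-off
$\{p = 0,\ z = \epsilon\}$ of $L_i$ misses all the other links, and we replace
$L_i$ by such a push-off.

Now set
$$
W = (M \natural Q_1 \natural \cdots \natural Q_k)
\cup H_{L_1} \cup \dots \cup H_{L_k}.
$$
This is the union of the $W_i'$. Each $W_i'$ is a Weinstein subdomain, since
$Q_i$ and $H_{L_i}$ can be attached to $M$ before everything else. Both $W_i'$
and $W$ are simple extensions of $M$. Hence $M \subset W_i'$ and $M \subset W$
are simple homotopy equivalences, and therefore so is $W_i' \subset W$. By
Lemma \ref{lem: trivial}, $W \setminus W_i'$ is smoothly trivial and $W$ is
almost symplectomorphic to $W_i$.
\end{proof}

\end{document}
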